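\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{exm}[theo]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\bf\LARGE Order isomorphisms of tripotents in von Neumann algebras and JBW$^*$-triples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

{\small Abstract. We describe all order isomorphisms between tripotent posets of JBW$^*$-triples without Type $I_1$ summand. Nothing is assumed about orthogonality or continuity. Each such map is, in a unique way, a real linear triple isomorphism followed by a M\"obius transformation of the unit ball. For Cartan factors and factors of Type $III$ the M\"obius parameter lies in the open ball. In general it may reach the sphere, in a way governed by locally measurable operators. Thus the order of tripotents alone determines the triple. We deduce a parallel theorem for norm closed faces in JB$^*$-triples. In particular, a unital C$^*$-algebra without characters is determined up to Jordan *-isomorphism by the lattice of closed faces of its unit ball.}\\

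key words: tripotent poset, face lattice, M\"obius transformation, JBW$^*$-triple, locally measurable operator.

\section{Introduction}

This paper is concerned with the question of how much of a Jordan triple is encoded in the order of its tripotents. By a theorem of Edwards and R\"uttimann \cite{ER}, the tripotent poset $U(E)$ of a JBW$^*$-triple $E$ is anti-isomorphic to the poset of nonempty weak$^*$ closed faces of the unit ball. So we are also asking whether the combinatorial type of the ball determines the space, and what the combinatorial symmetries of the ball are.

The model for such results is Dye's theorem \cite{Dye}: outside Type $I_2$, orthoisomorphisms of projection lattices of von Neumann algebras come from Jordan *-isomorphisms. Moln\'ar \cite{Molnar} obtained a version for partial isometries on a Hilbert space, and Friedman and Peralta \cite{FP} extended it to atomic JBW$^*$-triples without rank one factors. Both papers assume preservation of order and orthogonality, and continuity at a point (see \cite{JJ} for the later removal of continuity from Moln\'ar's theorem). Hamhalter \cite{Ham} described quantum logic morphisms of tripotents in regular JBW$^*$-triples by families of Jordan maps. He raised the question of whether the tripotent poset is a complete invariant of a JBW$^*$-triple, and proved that for von Neumann algebras it is, when orthogonality is part of the structure. Friedman and Peralta asked whether order isomorphisms of tripotents in Cartan factors of rank at least two must preserve orthogonality.

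Much less is known when orthogonality is dropped. Jia and Ji \cite{JJ} have recently determined the order automorphisms of the partial isometries in $M_n(\mathbb C)$, $n\ge3$, and found maps that are not induced by linear ones. In finite dimension the problem belongs to the circle of theorems of Hua, Chow and Tits on matrix geometries and buildings \cite{Hua,Chow,Tits}. For projection lattices, Mori \cite{Mori} reduced lattice isomorphisms to ring isomorphisms of the algebras $LS(M)$ of locally measurable operators, provided there is no summand of Type $I_1$ or $I_2$. These ring isomorphisms were described in \cite{Mori,AK,Mori2}.

We solve the problem for JBW$^*$-triples of arbitrary type. The nonlinear symmetries turn out to be the M\"obius transformations
\[ g_a(x)=(1-aa^*)^{-1/2}(x+a)(1+a^*x)^{-1}(1-a^*a)^{1/2} \]
and their Jordan analogues. In a von Neumann algebra $M$ we let $a$ run over the set $\wh D(M)$ of all contractions for which $1-a^*a$ is invertible in $LS(M)$. The set $\wh D(F)$ for a general JBW$^*$-triple $F$ is defined in Section 3. Each $g_a$ permutes the weak$^*$ closed faces of the ball, and so induces an order automorphism $\wt g_a$ of $U(F)$.

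\begin{theo}\label{A}
Let $E$ and $F$ be JBW$^*$-triples, where $E$ has no Type $I_1$ summand. A map $\f:U(E)\to U(F)$ is an order isomorphism if and only if
\[ \f=\wt g_a\circ T|_{U(E)} \]
for a real linear triple isomorphism $T:E\to F$ and some $a\in\wh D(F)$. Both $a$ and $T$ are unique, and $a=0$ exactly when $\f(-e)=-\f(e)$ for all $e$.
\end{theo}

So $U(E)$, with its order only, is a complete invariant of $E$ as a real triple. Type $I_1$ has to be excluded: the nonzero tripotents of a Hilbert space form an antichain, which remembers only its cardinality. Real linear maps are unavoidable, since $E$ and its complex conjugate have the same tripotents. On the other hand, Type $I_2$ is no exception here, in contrast with Dye's theorem.

The second main result needs no predual, and only ordinary M\"obius transformations occur in it.

\begin{theo}\label{B}
Let $E$ and $F$ be JB$^*$-triples. Suppose that the unit ball of $E$ has an extreme point and that no nonzero quotient of $E$ is a Hilbert space. Then the isomorphisms between the lattices of norm closed faces of the unit balls of $E$ and $F$ are exactly the maps $G\mapsto g_a(T(G))$, where $T:E\to F$ is a real linear triple isomorphism, $a\in F$ and $\|a\|<1$.
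\end{theo}

The proof uses neither Gleason's nor Dye's theorem. We recognize from the order the complete tripotents opposite to a given one, and identify them with a Heisenberg group. An order isomorphism becomes a map that preserves certain cosets, and we show that it is a group isomorphism. Opposition is borrowed from the theory of buildings \cite{Tits}, and its relation to $LS(M)$ is modelled on Mori's LS-orthogonality \cite{Mori}. The use of parallelograms and of Hua's identity comes from the classical geometry of matrices.

Section 2 collects facts on order. Section 3 constructs the M\"obius transformations and Section 4 studies opposite tripotents. Theorem~\ref{A} is proved in Section 5. The last section contains the proof of Theorem~\ref{B} and the consequences for operator algebras.\\

Let us fix the notation; general references are \cite{HOS,Loos,Upmeier}. The closed and open unit balls of a JB$^*$-triple $E$ are $B_1(E)$ and $D(E)$. For a tripotent $u$ we write $E_j(u)$ and $P_j(u)$ for the Peirce spaces and projections. The symbol $E(u)$ denotes $E_2(u)$ viewed as a JB$^*$-algebra with unit $u$, product $x\circ y=\{x,u,y\}$ and involution $x^*=\{u,x,u\}$. In a Jordan algebra $A$ we put $U_ax=2a\circ(a\circ x)-a^2\circ x$, and $A_p=U_pA$ for a projection $p$. The range projection of a self-adjoint element $x$ is $r(x)$. Two self-adjoint elements and the unit generate a special algebra, so computations with them can be done with operators. For example, an element with positive invertible real part is invertible, and $\Re z\ge1$ gives $\|z^{-1}\|\le1$.

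A \emph{Type $I_1$ summand} of a JBW$^*$-triple is a nonzero direct summand with a complete tripotent $u$ for which $E(u)$ is associative. For a von Neumann algebra this means an abelian summand. A \emph{real linear triple isomorphism} is a real linear bijection preserving the triple product. Such a map is isometric.

\section{Order structures}

Let $E$ be a JBW$^*$-triple. We recall some facts from \cite{ER,FR}. The interval $[0,u]$ in $U(E)$ is the projection lattice of $E(u)$. Infima exist in $U(E)$, the maximal elements are the complete tripotents, and every tripotent lies below one of them. For $x\in B_1(E)$ the odd powers of $x$ converge weak$^*$ to a tripotent $\kappa(x)$. For $e\in U(E)$,
\begin{equation}\label{kappa}
e\le\kappa(x)\iff \Re P_2(e)x=e\iff P_2(e)x=e\iff x\in e+E_0(e).
\end{equation}
The sets $K_e=\{x\in B_1(E):e\le\kappa(x)\}$ are the nonempty weak$^*$ closed faces of $B_1(E)$. If $v$ is complete, then $K_v=\{v\}$. A norm one functional with value $1$ at $e$ factors through $P_2(e)$ and is a state on $E(e)$.

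\begin{df}
Two tripotents are \emph{coherent} if they have a common upper bound.
\end{df}

\begin{lem}\label{basic}
\begin{enumerate}
\item If $k\le u$, then $u-k$ is the largest element of $[0,u]$ coherent with $-k$.
\item Every tripotent is the infimum of two complete tripotents.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The tripotent $u-2k$ majorizes $u-k$ and $-k$. If $p$ is coherent with $k$, then $P_2(p)k$ is positive in $E(p)$. So if $p\le u$ is coherent with $-k$, then both $\pm P_2(p)k$ are positive. Hence $U_pk=0$ in $E(u)$, that is, $p\le u-k$.

(ii) If $e'$ is complete in $E_0(e)$, then $e=(e+e')\wedge(e-e')$.
\end{proof}

We also need comparison theory in a JBW-algebra $A$, see \cite[Chapter 5]{HOS}. If the central covers of two projections are not orthogonal, then these projections have nonzero subprojections exchanged by a symmetry. We call a projection $p$ \emph{small} if it is exchanged by a symmetry with some $\wt p\perp p$. Then there is $t$ in the off-diagonal Peirce space of $p$ and $\wt p$ with $t^2=p+\wt p$, and
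\begin{equation}\label{qpm}
q_\pm=\tfrac12(p+\wt p\pm t)\ \text{ are projections},\qquad q_\pm\wedge p=0,\qquad U_{q_\pm}(p-\wt p)=0 .
\end{equation}
A small projection majorizes no nonzero central projection.

If $A$ has no associative summand, its unit is a sum of three small projections. Indeed, take a maximal pair $p,\wt p$ as above. Then $1-p-\wt p$ is abelian and lies under the central cover of $p$, so it is exchanged with a subprojection of $p$. Finally, lattice isomorphisms of projection lattices preserve central projections and associative summands. These correspond to direct factors and to distributive direct factors of the lattice.

\section{M\"obius transformations}

For $a$ in the open unit ball of a JB$^*$-triple, Kaup \cite{Kaup} defined the biholomorphic automorphism
\[ g_a(x)=a+B(a,a)^{1/2}(I+L(x,a))^{-1}x \]
of the open ball, where $B(a,a)$ is the Bergman operator. It extends to a homeomorphism of the closed ball. Every biholomorphic automorphism of the open ball has the form $g_aT$, and also the form $Tg_b$, with $T$ a complex linear triple automorphism. We need a larger supply of parameters.

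By \cite{Horn,HN} (see \cite[Section 1]{HKP}), a JBW$^*$-triple $E$ is an $\ell_\infty$-sum of triples of two kinds:
\begin{itemize}
\item[(a)] $pM$ or $\{x\in M:\alpha(x)=\pm x\}$, where $M$ is a von Neumann algebra, $p\in M$ is a projection, and $\alpha$ is an involutive *-antiautomorphism of $M$;
\item[(b)] $L^\infty(\mu,C)$, where $\mu$ is a probability measure and $C$ is a spin factor or an exceptional Cartan factor. Here $C$ has finite rank.
\end{itemize}
We fix such a representation for each triple. All constructions below are made summand by summand.

For the *-algebra $LS(M)$ we refer to \cite{Yeadon,Mori}. It admits polar decomposition and functional calculus, and $\alpha$ extends to it. An element whose real part majorizes a positive invertible element is invertible.

\begin{df}
In case (a) let $\wh E$ be $pLS(M)$ or $\{x\in LS(M):\alpha(x)=\pm x\}$. Let $\wh D(E)$ consist of those $a\in B_1(E)$ for which $1-a^*a$ is invertible in $LS(M)$. For $x\in B_1(E)$ put
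\begin{equation}\label{ga}
g_a(x)=a+(1-aa^*)^{1/2}\,x\,(1+a^*x)^{-1}(1-a^*a)^{1/2}.
\end{equation}
In case (b) let $\wh E$ be the space of all strongly measurable $C$-valued functions, modulo null sets. Let $\wh D(E)$ consist of those with values in $D(C)$, and define $g_a$ pointwise. In general, $\wh E$ and $\wh D(E)$ are the direct products over the summands.
\end{df}

Formula \eqref{ga} makes sense because $2\Re(1+a^*x)\ge 2-a^*a-x^*x\ge1-a^*a$. It agrees with the formula in the introduction, and with Kaup's formula if $\|a\|<1$. If $E$ is a Cartan factor or a factor of Type $III$, then $\wh D(E)=D(E)$. In a factor of Type $II_1$, the set $\wh D(E)$ contains every contraction $a$ with $1-a^*a$ injective.

\begin{pr}\label{mob}
Let $a,b\in\wh D(E)$.
\begin{enumerate}
\item The map $g_a$ is a bijection of $B_1(E)$ with inverse $g_{-a}$. The point $c=g_a(b)$ lies in $\wh D(E)$, and $g_ag_b=g_cT$ for a complex linear triple automorphism $T$.
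\item For $x,x'\in B_1(E)$ we have $\kappa(x)\le\kappa(x')$ if and only if $\kappa(g_ax)\le\kappa(g_ax')$.
\end{enumerate}
Consequently, $\wt g_a(e)=\kappa(g_ae)$ defines an order automorphism of $U(E)$ with $g_a(K_e)=K_{\wt g_ae}$. It agrees with $g_a$ on complete tripotents.
\end{pr}

\begin{proof}
Case (a). Put $R=(1+a^*x)^{-1}(1-a^*a)^{1/2}$. Direct multiplication gives
\begin{align}
1-g_a(x)^*g_a(x)&=R^*(1-x^*x)R,\label{id1}\\
g_a(x)-g_a(x')&=(1-aa^*)^{1/2}(1+x'a^*)^{-1}(x-x')R.\label{id2}
\end{align}
By \eqref{id1}, $g_a(x)$ is a contraction and $c\in\wh D(M)$. By \eqref{ga} and the identity $x(1+a^*x)^{-1}=(1+xa^*)^{-1}x$, the map $g_a$ leaves $B_1(E)$ invariant. It is the linear fractional map of the matrix
\[ h_a=\begin{pmatrix}(1-aa^*)^{-1/2}&0\\0&(1-a^*a)^{-1/2}\end{pmatrix}\begin{pmatrix}1&a\\a^*&1\end{pmatrix}. \]
This matrix has inverse $h_{-a}$ and preserves the form $\operatorname{diag}(1,-1)$. The product $h_{-c}h_ah_b$ preserves the form and fixes $0$, so it is diagonal with unitary entries. This proves (i).

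We have $\kappa(x)=xk$, where $k$ is the kernel projection of $1-x^*x$. Hence $\kappa(x)\le\kappa(x')$ if and only if $(1-x^*x)y=0$ implies $(x-x')y=0$ for $y\in LS(M)$. By \eqref{id1} and \eqref{id2} this condition is invariant under $g_a$.

Case (b). Both $g_a$ and $\kappa$ are computed pointwise, so we may assume that $E=C$. Then (i) is Kaup's theorem, and in (ii) one implication suffices. Let $e=\kappa(x)\le\kappa(x')$ and $e'=\kappa(g_ax)$. Since the rank is finite, $x=e+y$ with $y\in D(E_0(e))$. The holomorphic map $z\mapsto P_2(e')g_a(e+z)$ sends $D(E_0(e))$ into the unit ball of $E(e')$, and its value at $y$ is the unit $e'$. The maximum principle, applied after composing with states, shows that it is constant. By continuity $P_2(e')g_a(x')=e'$, as required.
\end{proof}

\begin{exm}
Let $E=M_2(\mathbb C)$ and $a=\lambda1$, where $0<\lambda<1$. Then $\wt g_a$ sends the orthogonal matrix units $e_{12}$ and $e_{21}$ to partial isometries with initial spaces spanned by $(\lambda,1)$ and $(1,\lambda)$. These are not orthogonal. So the question of Friedman and Peralta has a negative answer, as can also be seen from \cite{JJ}.
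\end{exm}

\section{Opposite tripotents}

Fix a complete tripotent $u\in E$. Let $V=E(u)$, let $A$ be its self-adjoint part, and let $W=E_1(u)$. We write $y=y_2+y_1$ according to $E=V\oplus W$. For $a\in V$ and $w,w'\in W$ put
\[ a\cdot w=2\{a,u,w\}\in W,\qquad \ip w{w'}=2\{w,w',u\}\in V . \]
The following Peirce rules are standard \cite{Loos,Upmeier}. The action of $V$ on $W$ is a unital Jordan homomorphism into the operators on $W$. The form $\ip\cdot\cdot$ is hermitian and positive definite. For $a\in A$,
\begin{equation}\label{form}
\ip{a\cdot w}{w'}+\ip w{a\cdot w'}=2a\circ\ip w{w'},\qquad \ip{a\cdot w}{a\cdot w'}=U_a\ip w{w'} .
\end{equation}
These data determine the triple product: $\{V,W,V\}=\{W,V,W\}=0$ and, for $a,b\in V$,
\begin{equation}\label{prod}
\begin{gathered}
2\{a,b,w\}=a\cdot(b^*\cdot w),\qquad 2\{w,w',a\}=\ip w{a^*\cdot w'},\\
2\{w,w',w''\}=\ip w{w'}\cdot w''+\ip{w''}{w'}\cdot w .
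\end{gathered}
\end{equation}
In particular, a central projection $z\in A$ gives a direct summand $V_z\oplus z\cdot W$ of $E$. So $A$ has no associative summand if $E$ has no Type $I_1$ summand.

The same rules hold in $\wh E=\wh V\oplus\wh W$. In case (b) they hold pointwise. In case (a) put $\pi=u^*u$ and $N=\pi M\pi$. The map $y\mapsto u^*y$ identifies $\wh V$ with $LS(N)$, or with the fixed points in $LS(N)$ of the involutive *-antiautomorphism $\beta(y)=u^*\alpha(y)u$. In both cases the self-adjoint part $\wh A$ has the usual functional calculus, and $A$ is its bounded part.

If $u-y_2$ is invertible in $\wh V$, the \emph{Cayley transform} of $y$ is
\[ \Gamma(y)=(\zeta,w)=\bigl(2(u-y_2)^{-1}-u,\ (u-y_2)^{-1}\cdot y_1\bigr). \]
Conversely,
\begin{equation}\label{inv}
y_2=u-2(u+\zeta)^{-1},\qquad y_1=2(u+\zeta)^{-1}\cdot w .
\end{equation}
By Kaup and Upmeier \cite{KU} (see also \cite[\S10]{Loos} and \cite{Upmeier}), $\Gamma$ maps $D(E)$ biholomorphically onto the Siegel domain
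\[ S=\{(\zeta,w)\in V\times W:\ \Re\zeta-\ip ww\text{ is positive and invertible in }A\}. \]
By continuity, it maps the set of those $y\in B_1(E)$ with $u-y_2$ invertible in $V$ onto the closure of $S$.

We make $\wh\N=\wh A\times\wh W$ a group by
\[ (x,w)(x',w')=(x+x'+\omega(w,w'),\,w+w'),\qquad \omega(w,w')=2\Im\ip{w'}w . \]
It contains the subgroup $\N=A\times W$ and the central subgroup $\wh A=\wh A\times\{0\}$. For $n=(x_0,w_0)\in\N$, the affine map
\[ (\zeta,w)\mapsto(\zeta+ix_0+2\ip w{w_0}+\ip{w_0}{w_0},\ w+w_0) \]
preserves $S$ and the quantity $\Re\zeta-\ip ww$. It therefore corresponds to a biholomorphic automorphism $\theta_n$ of $D(E)$, called a \emph{translation}. By Kaup's theorem and Proposition~\ref{mob}, $\theta_n$ extends to $B_1(E)$ and induces an order automorphism $\wt\theta_n$ of $U(E)$.

For a positive invertible $s\in\wh A$ we define the \emph{dilation} $\delta_s=g_a$, where $a=(s^2-u)\circ(s^2+u)^{-1}\in\wh D(E)$. It fixes $u$ and $-u$, and its inverse is $\delta_{s^{-1}}$.

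\begin{lem}\label{dil}
Let $y\in B_1(E)$ with $u-y_2$ invertible in $\wh V$, and let $\Gamma(y)=(\zeta,w)$. Then $\Gamma(\delta_sy)$ is defined and equals $(U_s\zeta,s\cdot w)$. Moreover, any finite subset of $\wh V\times\wh W$ is moved into $V\times W$ by such a map for a suitable $s$.
\end{lem}

\begin{proof}
In case (b) the formula is the classical one, applied pointwise. Indeed, for $b\in A$ the Cayley transform carries the vector field $b-\{y,b,y\}$, whose time one map is $g_{\tanh b}$, to the field $(2b\circ\zeta,b\cdot w)$. Take $b=\log s$.

In case (a) we use block matrices in which
\[ u=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}z&y'\\y''&0\end{pmatrix}. \]
Put $d=(1-a^2)^{1/2}$, so that $s=d(1-a)^{-1}$. The entries of $g_a(y)$ corresponding to $z,y',y''$ are
\[ z_1=a+dz(1+az)^{-1}d,\qquad d(1+za)^{-1}y',\qquad y''(1+az)^{-1}d . \]
We have $1-z_1=s^{-1}(1-z)(1+az)^{-1}d=d(1+za)^{-1}(1-z)s^{-1}$. Inverting gives $2(1-z_1)^{-1}-1=s(2(1-z)^{-1}-1)s$, as well as the formula for the second coordinate.

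For points $(\zeta_j,w_j)$ take $s=(u+\sum_j(\zeta_j^*\circ\zeta_j+\ip{w_j}{w_j}))^{-1/2}$ in case (a). In case (b) take $u$ times the scalar function $(1+\sum_j(\|\zeta_j\|+\|w_j\|))^{-1}$. The resulting bounds do not depend on the summand.
\end{proof}

\begin{df}
A complete tripotent $v$ is \emph{opposite} to $u$ if $u-v_2$ is invertible in $\wh V$. The set of such $v$ is denoted by $O(u)$. The subset on which $u-v_2$ is invertible in $V$ is denoted by $O_b(u)$. If $v\in O(u)$ and $\Gamma(v)=(\zeta,w)$, we put $n(v)=(\Im\zeta,w)$.
\end{df}

For instance, $n(-u)=(0,0)$ and $n(iu)=(u,0)$.

\begin{pr}\label{coord}
\begin{enumerate}
\item For $v\in O(u)$ we have $\Re\zeta=\ip ww$. The map $v\mapsto n(v)$ is a bijection of $O(u)$ onto $\wh\N$, and of $O_b(u)$ onto $\N$. Translations act on $\N$ by left multiplication, and $\delta_s$ acts on $\wh\N$ as the automorphism $(x,w)\mapsto(U_sx,s\cdot w)$.
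\item If $e\in U(E)$ and $u-e_2$ is invertible in $V$, then $e\le v$ for some $v\in O_b(u)$.
\item Every $\wt\theta_n$ fixes $[0,u]$ pointwise.
\end{enumerate}
\end{pr}

\begin{proof}
Let $y\in B_1(E)$ with $u-y_2$ invertible in $V$. Put $\Gamma(y)=(\zeta,w)$, $n=(\Im\zeta,w)$ and $b=\Re\zeta-\ip ww\ge0$. Then $\theta_n^{-1}(y)=\Gamma^{-1}(b,0)=(b-u)\circ(b+u)^{-1}$. Therefore
\[ \kappa(y)=\wt\theta_n\bigl(-(u-r(b))\bigr)\le\theta_n(-u). \]
Thus $y$ is a complete tripotent if and only if $b=0$. This gives (ii) and the bounded part of (i). The rest of (i) follows from Lemma~\ref{dil}.

(iii) Let $p\le u$. The points $y_\lambda=\Gamma^{-1}(u+\lambda p,0)=\frac\lambda{\lambda+2}p$ tend to $p$ as $\lambda\to\infty$. The first coordinate $\zeta_\lambda$ of $\Gamma(\theta_ny_\lambda)$ satisfies $\Re(u+\zeta_\lambda)\ge m$, where $m=u+\lambda p$. Hence $\|U_{m^{1/2}}(u+\zeta_\lambda)^{-1}\|\le1$, and so $\|U_p(u+\zeta_\lambda)^{-1}\|\le(1+\lambda)^{-1}$. By \eqref{inv} and continuity, $P_2(p)\theta_n(p)=p$. This means that $\wt\theta_n(p)\ge p$. The same holds for $n^{-1}$, so we have equality.
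\end{proof}

For a projection $p\in A$ put $\wh W_p=p\cdot\wh W$ and $\wh\N_p=\wh A_p\times\wh W_p$. By \eqref{form}, $\wh\N_p$ is a subgroup, and $w\in\wh W_p$ if and only if $\ip ww\in\wh A_p$. So $n=(x,w)$ lies in $\wh\N_p$ exactly when $p$ majorizes
\[ \supp n=r(x)\vee r(\ip ww). \]
In particular $\wh\N_p\cap\wh\N_q=\wh\N_{p\wedge q}$. The next two propositions express supports and opposition in terms of the order.

\begin{pr}\label{supp}
For $v,v'\in O(u)$, the projection $\supp(n(v)^{-1}n(v'))$ is the largest element of $[0,u]$ coherent with $v\wedge v'$.
\end{pr}

\begin{proof}
First let $v=-u$, and let $\Gamma(v')=(\zeta,w)$. For $k\le u$ we have $-k\le v'$ if and only if $u+v_2'\in V_{u-k}$, by \eqref{kappa}. Since $u+v'_2=2u-2(u+\zeta)^{-1}$, this is equivalent to $\zeta\in\wh V_{u-k}$. Hence
\begin{equation}\label{meet}
(-u)\wedge v'=-(u-\supp n(v')),
\end{equation}
and Lemma~\ref{basic}(i) applies.

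Since $\delta_s$ fixes $\pm u$, this special case shows that
\begin{equation}\label{dsupp}
\supp\delta_s(n)=\wt\delta_s(\supp n),\qquad n\in\wh\N .
\end{equation}
The assertion is therefore invariant under dilations, and we may assume that $v,v'\in O_b(u)$. Now apply $\wt\theta_{n(v)}^{-1}$ and Proposition~\ref{coord}(iii).
\end{proof}

\begin{pr}\label{opp}
A complete tripotent $v$ is opposite to $u$ if and only if $u\wedge v=0$ and every $p\le u$ with $p\ne u$ is coherent with a nonzero $e\le v$.
\end{pr}

\begin{proof}
If $v\in O(u)$, a dilation followed by a translation moves $(u,v)$ to $(u,-u)$. This pair has the two properties.

Conversely, assume the two properties. They pass to direct summands, so let $E$ be of kind (a) or (b). It suffices to show that $b=u-\Re v_2\ge0$ is invertible in $\wh A$. By \eqref{kappa} we have $u-r(b)\le u\wedge v=0$. In case (b) this finishes the proof, since the rank is finite.

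In case (a) we identify $A$ with its image in $N$. Then $b=\pi-\Re(u^*v\pi)$ is injective. Suppose that $b$ is not invertible in $LS(N)$. Mori \cite[Lemma 2.2]{Mori0} proved that a positive $b\in N$ is invertible in $LS(N)$ if and only if it has a nonzero positive common minorant with each nonzero positive element of $N$. Passing to a spectral projection, we find a nonzero projection $q\in N$ such that
\begin{equation}\label{star}
\text{no nonzero positive element of $N$ lies below multiples of both $q$ and $b$.}
\end{equation}

We claim that $q$ can be chosen in $A$. This needs proof only when $A$ is the self-adjoint part of the real algebra $\mathcal R=\{x\in N:\beta(x)=x^*\}$. Suppose that \eqref{star} fails for all nonzero projections in $A$, and put $d=b^{1/2}$. Given $0\ne x\in\mathcal R$, choose $y_0\in\mathcal R$ such that $q_0=xy_0$ is a nonzero spectral projection of $xx^*$. As \eqref{star} fails for $q_0$, the ranges of $q_0$ and $d$ meet nontrivially. So the kernel projection $k\in\mathcal R$ of $(\pi-q_0)d$ is nonzero, and $xy_0dk=dk\ne0$. Thus every nonzero $x\in\mathcal R$ has a nonzero right multiple $xy\in d\mathcal R$ with $y\in\mathcal R$. Write $q=x_1+ix_2$ with $x_1,x_2\in\mathcal R$. Applying the last statement at most twice, we get $y\in\mathcal R$ such that $x_1y$ and $x_2y$ lie in $d\mathcal R$ and are not both zero. Then $0\ne qy\in dN$, and $qyy^*q$ contradicts \eqref{star}. The claim is proved.

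Now $p=u(\pi-q)$ belongs to $[0,u]$ and differs from $u$. Let $e\le v$ be coherent with $p$, and put $\sigma=e^*e=v^*e$. A common upper bound gives $p^*e=p^*p\sigma$. So $m=\pi(v-u)^*e$ satisfies $m=qm$. Also
\[ mm^*\le\pi(v-u)^*(v-u)\pi\le2b . \]
By \eqref{star} we get $m=0$, that is, $u^*e=\pi\sigma$. Since $u$ is complete,
\[ 0=(1-uu^*)e(1-\pi)=(e-u\sigma)(1-\pi). \]
Multiplying by $e^*$ on the left and by $\sigma$ on the right gives $(\sigma-\sigma\pi\sigma)^2=0$. Hence $\sigma\le\pi$ and $u^*e=\sigma$, so that $(e-u\sigma)^*(e-u\sigma)=0$. Thus $e\le u\wedge v=0$. This contradicts the second property.
\end{proof}

\begin{lem}\label{rigid}
An order automorphism of $U(E)$ that fixes $O_b(u)\cup O_b(-u)$ pointwise is the identity.
\end{lem}

\begin{proof}
Every tripotent below an element of $O_b(u)$ is the infimum of two elements of $O_b(u)$. This follows from \eqref{meet} after a translation. So such tripotents are fixed, and the same holds for $-u$.

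Let $e\in U(E)$. Using spectral projections of $\Re P_2(e)u$ in $E(e)$, write $e=e_+\vee e_-$ with $\Re P_2(e_\pm)(\pm u)\le0$. Suppose that $u-\Re P_2(u)e_+$ is not invertible in $A$. Then there is a state $\rho$ of $V$ such that $\rho\circ P_2(u)$ takes the value $1$ at $e_+$. This functional is then a state of $E(e_+)$ with value $1$ at $P_2(e_+)u$, which is impossible. By Proposition~\ref{coord}(ii), $e_+$ lies below an element of $O_b(u)$. Likewise $e_-$ lies below an element of $O_b(-u)$. So $e_+$, $e_-$ and their supremum $e$ are fixed.
\end{proof}

\section{Description of order isomorphisms}

In this section $E$ has no Type $I_1$ summand and $\f:U(E)\to U(F)$ is an order isomorphism. We fix a complete tripotent $u\in E$ and put $u'=\f(u)$. Primes mark the objects of Section 4 attached to $u'$. Until the proof of Theorem~\ref{A} we assume that
\[ \f(-u)=-u' . \]
The restriction $\psi$ of $\f$ to $[0,u]$ is a lattice isomorphism. So neither $A$ nor $A'$ has an associative summand. By Propositions~\ref{coord}, \ref{supp} and \ref{opp}, $\f$ induces a bijection $f:\wh\N\to\wh\N'$ with $f(0,0)=(0,0)$ and
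\begin{equation}\label{coset}
f(n\wh\N_p)=f(n)\wh\N'_{\psi(p)}\qquad(n\in\wh\N,\ p\le u).
\end{equation}

\begin{lem}\label{gen}
If $p\in A$ is small, then the subgroups $\wh\N_q$ with $q\wedge p=0$ generate $\wh\N$.
\end{lem}

\begin{proof}
The generated subgroup $G$ contains $\wh\N_{u-p}$ and $\wh\N_{q_\pm}$, where $q_\pm$ are as in \eqref{qpm}. For $x\in\wh A_p$ we have $x=2U_{q_+}x+2U_{q_-}x-U_tx$ and $U_tx\in\wh A_{u-p}$. So $\wh A_p\subset G$.

Let $y\in\wh A$ satisfy $2p\circ y=y$. Put $m=(u-p)+y+U_y(u-p)$. A computation with $p$ and $y$ shows that $q=(u+y^2)^{-1}\circ m$ is a projection, that $m\in\wh A_q$, and that $p-U_pq=p\circ(u+y^2)^{-1}$. The last element has range projection $p$, so $q\wedge p=0$. Hence $m\in G$. Since $U_y(u-p)\in\wh A_p$, also $y\in G$. Thus $\wh A\subset G$.

Finally, for $w\in\wh W_p$ we have $w=2q_+\cdot w-t\cdot w$ and $t\cdot w\in\wh W_{\wt p}$. So $G$ projects onto $\wh W$.
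\end{proof}

\begin{pr}\label{tau}
There is an additive bijection $\tau:\wh A\to\wh A'$ such that $f(nx)=f(n)\tau(x)$ for all $n\in\wh\N$ and $x\in\wh A$.
\end{pr}

\begin{proof}
Let $p$ be small, $p'=\psi(p)$ and $x\in\wh A_p$. Put $\xi(n)=f(n)^{-1}f(nx)\in\wh\N'_{p'}$. Take $q$ with $q\wedge p=0$, put $q'=\psi(q)$, and let $m\in\wh\N_q$. The elements $\nu=f(n)^{-1}f(nm)$ and $\nu_1=f(nx)^{-1}f(nxm)$ lie in $\wh\N'_{q'}$. Since $x$ is central,
\begin{equation}\label{par}
\xi(n)\,\nu_1=\nu\,\xi(nm).
\end{equation}
We have $\wh W'_{p'}\cap\wh W'_{q'}=0$. So $\xi(n)$ and $\xi(nm)$ have the same $\wh W'$-component $z$, and $\nu$ and $\nu_1$ have the same $\wh W'$-component $w$. By Lemma~\ref{gen}, $z$ does not depend on $n$. The first components in \eqref{par} give $2\omega'(z,w)\in\wh A'_{p'}+\wh A'_{q'}$.

We show that $z=0$. Choose $q$ so that $q'=u'-p'$. By \eqref{coset}, $w$ is then an arbitrary element of $\wh W'_{u'-p'}$. By \eqref{form}, $\omega'(z,w)$ lies in the off-diagonal Peirce space of $p'$, so it is zero. Replacing $w$ by $iw$ we get $\ip zw=0$ for all $w\in\wh W'_{u'-p'}$.

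Suppose that $b=\ip zz\in\wh A'_{p'}$ is nonzero. Like $p$, the projection $p'$ majorizes no nonzero central projection. So a nonzero projection $k\le r(b)$ is exchanged with some $\wt k\le u'-p'$. Let $t$ be the corresponding element from \eqref{qpm}. Then $t\cdot z\in\wh W'_{u'-p'}$, and \eqref{form} gives $t\circ b=0$. Hence $U_tb=-k\circ b$. The left side lies in $\wh A'_{u'-p'}$ and the right side in $\wh A'_{p'}$. So $k\circ b=0$, a contradiction.

Thus all $\xi(n)$ lie in $\wh A'$. Now \eqref{par} shows that $\xi(n)\xi(nm)^{-1}=\nu\nu_1^{-1}$ belongs to $\wh\N'_{p'}\cap\wh\N'_{q'}$, which is trivial. By Lemma~\ref{gen}, $\xi$ is constant.

Consider all $x\in\wh A$ for which $f(n)^{-1}f(nx)$ is an element of $\wh A'$ independent of $n$. They form an additive group, and it contains every small projection $p$. By \eqref{dsupp}, the argument applies to $f\circ\delta_s$ as well. So the group contains $U_sp$ for every positive invertible $s\in\wh A$. As $u$ is a sum of three small projections, it contains $s^2$. Every element of $\wh A$ is a difference of two such squares. This defines an additive map $\tau$. The same argument for $f^{-1}$ shows that $\tau$ is bijective.
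\end{proof}

The map $\f^-(e)=-\f(-e)$ is another order isomorphism sending $\pm u$ to $\pm u'$. Let $f^-$ and $\tau^-$ be the associated maps. For $v\in O(u)$ with $\Gamma(v)=(\zeta,w)$, formula \eqref{inv} shows that
\begin{equation}\label{flip}
\begin{gathered}
v\in O(-u)\iff -v\in O(u)\iff\zeta\text{ is invertible in }\wh V,\\
\text{and in that case the first coordinate of }\Gamma(-v)\text{ is }\zeta^{-1}.
\end{gathered}
\end{equation}
Take $n(v)=(x,0)$ with $x$ invertible, so that $n(-v)=(-x^{-1},0)$. By Proposition~\ref{opp}, $\f$ maps $O(-u)$ onto $O(-u')$. Therefore $\tau(x)$ is invertible and
\begin{equation}\label{tauinv}
\tau^-(x^{-1})=\tau(x)^{-1}.
\end{equation}

\begin{pr}\label{jordan}
The element $c=\tau(u)$ is invertible, and its sign $\e$ is a central symmetry of $A'$. If $c=\e$, then $\tau=\tau^-=\e J$, where $J:\wh A\to\wh A'$ is a Jordan isomorphism that maps $A$ onto $A'$ and extends $\psi$.
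\end{pr}

\begin{proof}
For $x\ge2u$ apply $\tau^-$ to the identity $(x-x^2)^{-1}=x^{-1}+(u-x)^{-1}$. By \eqref{tauinv} and Hua's identity,
\[ \tau(x-x^2)=\bigl(\tau(x)^{-1}+(c-\tau(x))^{-1}\bigr)^{-1}=\tau(x)-U_{\tau(x)}c^{-1}. \]
Hence
\begin{equation}\label{sq}
\tau(x^2)=U_{\tau(x)}c^{-1}
\end{equation}
for $x\ge2u$. The difference of the two sides has biadditive polarization and vanishes on a semigroup that generates $\wh A$. So \eqref{sq} holds on all of $\wh A$. In particular, $U_yc^{-1}=0$ implies $y=0$.

Suppose that $\e$ is not central. Then its two spectral projections have nonzero subprojections exchanged by a symmetry. By \eqref{qpm} there is a nonzero projection $q$ with $U_q\e=0$. For $y=U_{|c|^{1/2}}q\ne0$ we get $U_yc^{-1}=U_{|c|^{1/2}}U_q\e=0$, a contradiction.

If $c=\e$, then $J=\e\tau$ is an additive unital bijection that preserves squares. Hence it preserves Jordan products, inverses and order. It follows that it is real linear and maps $A$ onto $A'$. By \eqref{coset}, $\psi(p)=r(\tau p)=Jp$. By \eqref{tauinv}, $\tau^-$ and $\tau$ agree on invertible elements, and so everywhere.
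\end{proof}

\begin{pr}\label{normal}
Let $c=\tau(u)$, so that $n'(\f(iu))=(c,0)$, and let $s=|c|^{-1/2}$. Then $\wt\delta_s\circ\f$ is the restriction of a real linear triple isomorphism $T:E\to F$.
\end{pr}

\begin{proof}
Replacing $\f$ by $\wt\delta_s\circ\f$, we may assume that $c=\e$. By Proposition~\ref{tau},
\[ f(x,w)=(\tau x+k(w),\,h(w)), \]
where $k(0)=0$, $h(0)=0$, and $h:\wh W\to\wh W'$ is a bijection.

\emph{Step 1.} Let $X$ be $\wh W'$ or $\wh A'$. Let $\eta:\wh W\to X$ satisfy $\eta(0)=0$ and
\[ \eta(w+w')-\eta(w)\in X_{Jp}\qquad(w\in\wh W,\ w'\in\wh W_p,\ p\le u). \]
We claim that $\eta$ is additive, and that $\eta=0$ if $X=\wh A'$.

Let $p$ be small, $q\wedge p=0$, $w'\in\wh W_p$ and $w''\in\wh W_q$. The second difference of $\eta$ with increments $w'$ and $w''$ lies in $X_{Jp}\cap X_{Jq}=0$. By Lemma~\ref{gen}, $\eta(w+w')-\eta(w)$ does not depend on $w$. Since $\wh W$ is a sum of three spaces $\wh W_p$ with $p$ small, $\eta$ is additive.

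Now let $X=\wh A'$ and $w\in\wh W_p$. The elements $\eta(w)\in\wh A'_{Jp}$ and $\eta(t\cdot w)\in\wh A'_{J\wt p}$ are orthogonal, and their sum lies in $\wh A'_{Jq_+}$. Therefore $r(\eta(w))\le Jp\wedge Jq_+=0$. The claim follows.

\emph{Step 2.} By \eqref{coset} and Step 1, $h$ is additive and $h(\wh W_p)\subset\wh W'_{Jp}$. For $n=(x,w)$ and $n_1=(x_1,w_1)$ we thus have $f(nn_1)=f(n)f(n_1)\chi(w,w_1)$, where
\[ \chi(w,w_1)=\bigl[k(w+w_1)-k(w)-k(w_1)\bigr]+\bigl[\tau\omega(w,w_1)-\omega'(hw,hw_1)\bigr]\in\wh A' . \]
For $m=(0,w_2)\in\wh\N_p$, both $f(nn_1)^{-1}f(nn_1m)$ and $f(n_1)^{-1}f(n_1m)$ lie in $\wh\N'_{Jp}$. They differ by $\chi(w,w_1+w_2)-\chi(w,w_1)$. So Step 1 applies to $\chi(w,\cdot)$, and $\chi=0$. The first bracket is symmetric and the second is antisymmetric, so both vanish. Thus $k$ is additive. Since $k(\wh W_p)\subset\wh A'_{Jp}$, Step 1 gives $k=0$. We have proved that
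\begin{equation}\label{imag}
f(x,w)=(\e Jx,hw),\qquad \Im\ip{hw}{hw_1}=\e J\Im\ip w{w_1}.
\end{equation}
In the same way $f^-(x,w)=(\e Jx,h^-w)$ for some $h^-$.

\emph{Step 3.} Let $n(v)=(u,w)$, and put $b=\ip ww$ and $b'=\ip{hw}{hw}$. The first Cayley coordinates of $v$ and $\f(v)$ are $b+iu$ and $b'+i\e$. By \eqref{flip}, the first components of $n(-v)$ and $n'(-\f(v))$ are $-(u+b^2)^{-1}$ and $-\e(u'+b'^2)^{-1}$. As $\f^-(-v)=-\f(v)$, we get $(Jb)^2=b'^2$. Hence $Jb=b'$.

Define $T_2(x+iy)=Jx+i\e Jy$ for $x,y\in\wh A$. This is a real linear Jordan *-isomorphism. Polarization and \eqref{imag} give
\begin{equation}\label{herm}
\ip{hw}{hw_1}=T_2\ip w{w_1}.
\end{equation}
Since $h$ is onto and the form is definite, $h$ is real linear and $h(iw)=i\e\cdot hw$. An element $w\in\wh W$ is bounded if $\ip ww$ is bounded, by Proposition~\ref{coord}(i) and \eqref{inv}. So $h(W)=W'$.

By Step 2, $h(p\cdot w)=Jp\cdot hw$ for all projections $p$. For the norms $\|\ip ww\|^{1/2}$ the map $h$ is isometric, and the actions of $A$ and $A'$ are continuous by \eqref{form}. Hence $h(a\cdot w)=T_2(a)\cdot hw$ for $a\in A$, and then for $a\in V$. By \eqref{prod} and \eqref{herm},
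\[ T=T_2\oplus h:V\oplus W\to V'\oplus W' \]
is a real linear triple isomorphism.

\emph{Step 4.} By \eqref{inv}, \eqref{imag} and \eqref{herm}, $\f=T$ on $O_b(u)$. Similarly $\f^-=T^-$ on $O_b(u)$, where $T^-=T_2\oplus h^-$. This means that $\f=T^-$ on $O_b(-u)$. For $w\in W$, the tripotent with coordinates $(u,w)$ belongs to both sets, so $hw=h^-w$. Thus $T=T^-$, and Lemma~\ref{rigid} applied to $T^{-1}\circ\f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Maps of the stated form are order isomorphisms by Proposition~\ref{mob}. Conversely, let $\f$ be any order isomorphism, $u$ a complete tripotent and $u'=\f(u)$. By Proposition~\ref{opp}, $\f(-u)\in O(u')$. So there are a dilation and a translation such that $\wt\theta_n\wt\delta_s\f(\pm u)=\pm u'$. Write $\theta_n=T_0g_b$ with $T_0$ linear. Then $\wt g_b\wt\delta_s\f$ sends $\pm u$ to $\pm T_0^{-1}u'$, and Proposition~\ref{normal} applies to it. Hence $\f$ is a real linear triple isomorphism followed by three M\"obius transformations. By Proposition~\ref{mob}(i), $\f=\wt g_a\circ T$.

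Suppose that $\wt g_c$ commutes with $e\mapsto-e$. Choose a complete tripotent $v$ such that $c$ is positive in $F(v)$. Computing in the associative algebra generated by $c$ and $v$, we get
\[ 0=g_c(iv)+g_c(-iv)=4c\circ(v+c^2)^{-1}. \]
So $c=0$. This proves the last assertion of the theorem. If $\wt g_aT=\wt g_{a'}T'$, apply it with $c=g_{-a'}(a)$, using Proposition~\ref{mob}(i). We get $a=a'$. Then $T=T'$, since tripotents span a dense real subspace.
\end{proof}

\section{Tripotent posets and face lattices as invariants}

We pass to norm closed faces. Let $E$ be a JB$^*$-triple. The atomic part $E_{\rm at}$ of $E^{**}$ is an $\ell_\infty$-sum of Cartan factors, and $E$ embeds into it isometrically as a weak$^*$ dense subtriple \cite{FR,FR2}. For $e\in U(E_{\rm at})$ put $G_e=K_e\cap E$. We use the following two known facts.
\begin{itemize}
\item The map $m\mapsto G_m$ is a bijection from the minimal tripotents of $E_{\rm at}$ onto the maximal proper closed faces of $B_1(E)$. Every proper closed face is an intersection of such faces. (This follows from \cite{EFHP,BFMP} and the Krein--Milman theorem.)
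\item If $e$ has finite rank, then $G_e\ne\emptyset$ \cite[Theorems 3.3 and 3.4]{BFMP}.
\end{itemize}
In particular, every nonempty closed face is of the form $G_e$. We count the empty set as a face.

\begin{proof}[Proof of Theorem~\ref{B}]
If $a\in D(F)$, then $g_a$ maps $B_1(F)$ onto itself and $g_a(G_e)=G_{\wt g_ae}$. So the stated maps are lattice isomorphisms.

Conversely, let $\Phi$ be a lattice isomorphism. It induces a bijection between the minimal tripotents of $E_{\rm at}$ and those of $F_{\rm at}$. A finite set of minimal tripotents is upper bounded if and only if the corresponding faces $G_m$ intersect, because its supremum, if it exists, has finite rank. By weak$^*$ compactness of the faces $K_m$, an arbitrary set is upper bounded if its finite subsets are. So the bijection preserves upper bounded sets in both directions.

Each $e\in U(E_{\rm at})$ is the supremum of the set $\Sigma(e)$ of minimal tripotents below it. The maximal upper bounded sets are the sets $\Sigma(v)$ with $v$ complete. By Lemma~\ref{basic}(ii), their pairwise intersections are exactly the sets $\Sigma(e)$. Hence the bijection extends to an order isomorphism
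\[ \f:U(E_{\rm at})\to U(F_{\rm at}),\qquad \Phi(G_e)=G_{\f(e)} . \]
For complete $v$ we have $G_v=\{v\}\cap E$. So $\f$ maps the complete tripotents of $E$, which are the extreme points of $B_1(E)$, onto those of $F$. The triple $E_{\rm at}$ has no Type $I_1$ summand, since a Hilbert space summand would be a quotient of $E$.

Let $v,v'$ be complete tripotents of $F$ that lie in no common proper closed face. Then $v-\Re P_2(v)v'$ is invertible in $F(v)$, and so $v'\in O_b(v)$. Indeed, otherwise $\rho(P_2(v)v')=1$ for some state $\rho$ of $F(v)$. Then $v$ and $v'$ would both lie in the face exposed by $\rho\circ P_2(v)$.

Fix a complete tripotent $u\in E$, and put $u'=\f(u)\in F$. No two of $u,-u,iu$ lie in a proper face, because their midpoints lie in $D(E)$. So $\f(-u)\in O_b(u')$, and its coordinates $n$ belong to $F$. Then $\theta_n^{-1}=T_0g_b$ with $T_0$ linear and $b=-\theta_n(0)\in D(F)$. Replacing $\Phi$ by $g_b\circ\Phi$, we may assume that $\f(-u)=-\f(u)$.

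We again write $u'=\f(u)$. Now $\f(iu)$ lies in $F\cap O_b(u')\cap O_b(-u')$. So the element $c$ of Proposition~\ref{normal} is invertible in $F(u')$, and the parameter of the dilation there lies in $D(F)$. After a second replacement, $\f$ is the restriction of a real linear triple isomorphism $T:E_{\rm at}\to F_{\rm at}$.

The complete tripotents of $E$ span a dense real subspace of $E$. Indeed, their set is invariant under multiplication by $i$. For self-adjoint $x\in E(u)$ and $w\in E_1(u)$ it contains the curve
\[ \lambda\mapsto\Gamma^{-1}(\lambda^2\ip ww+i\lambda x,\ \lambda w), \]
whose derivative at $0$ is $2(ix+w)$. The same holds in $F$. Therefore $T(E)=F$ and $\Phi(G)=T(G)$ for every closed face $G$. Finally, by Kaup's theorem the product of the two M\"obius transformations that we removed has the form $g_aT_1$, with $a\in D(F)$ and $T_1$ a triple automorphism of $F$.
\end{proof}

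\begin{cor}\label{last}
\begin{enumerate}
\item JBW$^*$-triples $E$ and $F$, where $E$ has no Type $I_1$ summand, are real linearly triple isomorphic if and only if $U(E)$ and $U(F)$ are order isomorphic.
\item Two von Neumann algebras are Jordan *-isomorphic if and only if their posets of partial isometries are order isomorphic.
\item Let $M$ be a unital C$^*$-algebra without characters, and let $N$ be any C$^*$-algebra. Then $M$ and $N$ are Jordan *-isomorphic if and only if the lattices of norm closed faces of their unit balls are isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is contained in Theorem~\ref{A}. Let $T:M\to N$ be a real linear triple isomorphism of C$^*$-algebras, with $M$ unital. Then $N$ is unital and $T(1)$ is unitary. The map $x\mapsto T(1)^*T(x)$ is a Jordan isomorphism between the self-adjoint parts, and its complexification is a Jordan *-isomorphism. So (iii) follows from Theorem~\ref{B}.

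For (ii), write $M=M_1\oplus M_2$ and $N=N_1\oplus N_2$, where the first summands are the largest abelian ones. A complete tripotent $v\in M$ is an isometry on one central summand and a coisometry on its complement. Hence the largest distributive direct factor of $[0,v]$ is $[0,v]\cap M_1$, and it is isomorphic to the projection lattice of $M_1$. The complementary factor is $[0,v]\cap M_2$. So an order isomorphism identifies the projection lattices of $M_1$ and $N_1$, which gives $M_1\cong N_1$. It also maps $U(M_2)$ onto $U(N_2)$, and Theorem~\ref{A} applies.
\end{proof}

Part (ii) removes orthogonality from the concluding theorem of \cite{Ham}. For algebras without Type $I_2$ summand it can also be deduced from the results on projection lattices in \cite{Mori,AK,Mori2}. Those results do not describe the order isomorphisms of tripotents. Theorem~\ref{B} does not cover JB$^*$-triples whose unit ball has no extreme point, such as nonunital C$^*$-algebras, and we leave that case open.

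\end{document}
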